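\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\mathdef}[1]{{\bf{#1}}}
\newcommand{\abs}[1]{{\left|#1\right|}}
\newcommand{\gen}[1]{{\langle#1\rangle}}
\newcommand\QQ{{\mathbb{Q}}}
\newcommand\FF{{\mathbb{F}}}
\newcommand\CL{{\mathcal C}}
\newcommand\RL{{\mathcal R}}
\newcommand\OL{{\mathcal O}}
\newcommand\XL{{\mathcal X}}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}


\begin{document}

\title[Cyclic composition factors of cut groups]
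{Cyclic composition factors of cut groups have order at most seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite group whose integral group ring has only trivial
central units. We prove that each cyclic composition factor of $\Gamma$ has
order $2$, $3$, $5$ or $7$. If one assumes only that the character values of
$\Gamma$ lie in a compositum of quadratic fields, then the order is at most
$17$. Both bounds are sharp.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{intro}

A finite group is \mathdef{rational} if its characters take values in $\QQ$.
In this note we determine the cyclic composition factors for two larger
classes of groups. Gow~\cite{gow} showed that a solvable rational group is a
$\{2,3,5\}$-group. Without solvability, Feit and Seitz~\cite{fs} found the
nonabelian composition factors, and Thompson~\cite{thompson} proved that the
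cyclic ones have order at most $11$. Guo, Liu and Xiong~\cite{glx} have
recently lowered Thompson's bound to~$5$.

All groups are finite unless they are called algebraic. We write $C_n$ for a
cyclic group of order $n$, $o(g)$ for the order of $g$, and $y^g=g^{-1}yg$.
A group $\Gamma$ is \mathdef{cut} if the central units of its integral group
ring are the elements of $\pm Z(\Gamma)$. It is equivalent to ask that the
field of values of each irreducible character be $\QQ$ or imaginary quadratic,
or that $g^k$ be conjugate to $g$ or $g^{-1}$ whenever $k$ is prime to $o(g)$
(see~\cite[Section 2]{bcjm}).

\begin{theorem} \label{main}
Every cyclic composition factor of a cut group has order $2$, $3$, $5$ or $7$.
\end{theorem}

The groups $C_5\rtimes C_4$ and $C_7\rtimes C_3$, with faithful actions, show
that all four primes occur. For solvable groups, Theorem~\ref{main} is due to
B\"achle~\cite{bachle}, who removed the prime $13$ from a list of Chillag and
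Dolfi~\cite{cd}. The nonabelian composition factors of cut groups were found by
Trefethen~\cite{trefethen}, so Theorem~\ref{main} completes the list of simple
groups that occur. Moret\'o~\cite{moreto} has bounded the degree of the field
generated by the character table of a cut group, but his bound depends on the
largest alternating composition factor.

Call $g$ \mathdef{square-stable} in a group if it is conjugate there to
$g^{k^2}$ for every $k$ prime to $o(g)$. Call $\Gamma$
\mathdef{multiquadratic} if all of its elements are square-stable.
Equivalently, its character values lie in a compositum of quadratic fields.
Cut groups are multiquadratic.

\begin{theorem} \label{main2}
Every cyclic composition factor of a multiquadratic group has order at
most~$17$.
\end{theorem}

Here the three extra primes occur in the Frobenius groups
$C_{11}^2\rtimes\SL_2(5)$, $C_{13}\rtimes C_6$ and $C_{17}\rtimes C_8$.
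Theorem~\ref{main2} applies to the quadratic rational groups and to the
semi-rational groups, in which each row (respectively, each column) of the
character table generates a field of degree at most~$2$. The solvable groups
in these classes were treated by Tent~\cite{tent} and by Chillag and
Dolfi~\cite{cd}.

The following notation is in force from now on. We fix a prime $p\ge11$.
\begin{itemize}
\item $\CL$ is the class of cut groups if $p\le17$, and the class of
multiquadratic groups if $p\ge19$. It is closed under quotients.
\item $a$ is a generator of $\FF_p^\times$ if $p=13$ or $17$, and a generator
of the group of squares in $\FF_p^\times$ otherwise. Its order is $m$.
So $m=5$ if $p=11$, and $m\ge9$ if $p>11$.
\item $\RL$ is the $\QQ$-span of $1$ and the square roots of the negative
integers if $p\le17$, and the $\QQ$-span of the square roots of all integers if
$p\ge19$.
\end{itemize}
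Together, the two theorems say that no group in $\CL$ has a composition factor
of order $p$.

Our strategy has a parallel in work of Goldstein and Guralnick~\cite{gg}. They
carry the rationality of a Weyl group down to the centralizers of its
elementary abelian $2$-subgroups, to the Sylow $2$-subgroups of these, and to
modules in odd characteristic. One of their devices is to take an element
conjugating $g$ to $g^k$ and move it into a prescribed subgroup by multiplying
it by an element of the centralizer of $g$ \cite[Lemma 7.1]{gg}. In an arbitrary
group, rationality is not inherited even by a Sylow $2$-subgroup~\cite{in}.
We isolate three weaker conditions that are inherited along a similar route.

Let $V\ne0$ be a finite $\FF_pG$-module, not necessarily faithful or
semisimple. For $0\ne v\in V$, let $G_v$ be the stabilizer of $v$, and put
\[
G(v)=\{g\in G: gv=av\},\qquad G_v^+=\{g\in G: gv\in\gen{a}v\}.
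\]
We call the pair $(G,V)$ \mathdef{admissible} if the following hold.
\begin{enumerate}
\item[(R)] The Brauer character of $V$ takes values in $\RL$.
\item[(E)] For each $v\ne0$, the set $G(v)$ is nonempty.
\item[(P)] Let $v\ne0$, and let $M$ be a chief factor of $G_v^+$ that lies in
$G_v$ and is a $p$-group. Then for each $y\in M$ there is $g\in G(v)$ with
$y^g=y^a$.
\end{enumerate}
Condition (E) is the eigenvector property of Farias e Soares~\cite{farias}, who
played it off against the field of values of the Brauer character.
Condition (P) is what allows us to treat groups of order divisible by $p$.

The proof has four steps. We pass from a minimal counterexample to the
extended centralizer of a suitable element, and obtain an admissible pair
(Section~\ref{split}). We then pass to normalizers of Sylow subgroups of vector
stabilizers, beginning with the prime $2$, until all the stabilizers are
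$p$-groups (Section~\ref{sylow}). Next we show that these $p$-groups are
trivial (Section~\ref{semiregular}). What is left is a Frobenius complement,
and a count of eigenvectors rules it out (Section~\ref{frobenius}).

The classification of finite simple groups is used in Section~\ref{simple}.
We need neither the results on rational and cut groups quoted above nor a
computer.

\section{Squares} \label{squares}

Let $\varphi$ be Euler's function, and let $\sigma(c)$ be the number of squares
in the group of units modulo $c$. The function $\sigma$ is multiplicative, with
$\sigma(2^j)=\max(1,2^{j-3})$ and $\sigma(r^j)=\varphi(r^j)/2$ for an odd prime
$r$ and $j\ge1$. So $r^j/\sigma(r^j)^2$ is at most $8$, $3$, $5/4$ for
$r=2$, $3$, $5$, and is less than $1$ for $r\ge7$. Hence
\begin{equation} \label{sigma}
c\le
\begin{cases}
30\,\sigma(c)^2 & \text{for all $c$,}\\
\frac{15}{4}\,\sigma(c)^2 & \text{if $c$ is odd,}\\
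\sigma(c)^2 & \text{if $c$ is prime to $30$.}
\end{cases}
\end{equation}

A nonzero square modulo $p$ is a square modulo every power of $p$, and $-1$ is
a square modulo $13$ and $17$. Therefore, in a group in $\CL$, each $p$-element
$y$ is conjugate to $y^k$ for every integer $k\equiv a\pmod p$.

\begin{lemma} \label{eigen}
Let $V$ be an $\FF_pG$-module of dimension $n$. If $G\in\CL$, then $V$
satisfies {\rm(R)}. Suppose that $V$ satisfies {\rm(R)}. Let $g\in G$ have order
$c$ prime to $p$, let $d(\zeta)$ be the multiplicity of $\zeta$ as an eigenvalue
of $g$, and let $k$ be prime to $c$.
\begin{enumerate}
\item We have $d(\zeta^{k^2})=d(\zeta)$. If $g$ has an eigenvalue of order $c$,
then $\sigma(c)\le n$.
\item Let $p\le17$. Then $d(\zeta^k)+d(\zeta^{-k})=d(\zeta)+d(\zeta^{-1})$.
If $g$ has an eigenvalue of order $c$, then $\varphi(c)\le2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be the Brauer character. The Galois conjugates of $\beta(g)$ are the
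numbers $\beta(g^k)$. If $G$ is multiquadratic, then $\beta(g)$ is fixed by the
square of every Galois automorphism. If $G$ is cut, then its only conjugates are
$\beta(g)$ and $\overline{\beta(g)}$. This proves the first assertion.

Conversely, (R) implies that the restriction of $\beta$ to $\gen g$ is fixed by
the square of every Galois automorphism, and that $\beta+\bar\beta$ is
rational-valued if $p\le17$. These statements give (1) and (2).
\end{proof}

\begin{lemma} \label{fixed}
Suppose that the $\FF_pG$-module $V$ satisfies {\rm(R)}, and let $Q$ be a
$p'$-subgroup of $G$. Then the $N_G(Q)$-module $C_V(Q)$ satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Let $g\in N_G(Q)$ be a $p'$-element. Then $Q\gen g$ is a $p'$-group, so the
Brauer character of $C_V(Q)$ has the value $\abs Q^{-1}\sum_{x\in Q}\beta(xg)$
at $g$. This lies in $\RL$.
\end{proof}

\section{Simple groups} \label{simple}

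We prove two facts about nonabelian simple groups $T$, Lemmas~\ref{tame}
and~\ref{centralizer}. As in~\cite{fs}, conjugacy is transferred to $\Aut(T)$ by
the following remark. Suppose that $T$ is one of the simple direct factors of a
chief factor of a group $X$. An element of $X$ that conjugates $1\ne y\in T$ to
$y^k$ must normalize $T$, so $y$ and $y^k$ are then conjugate in $\Aut(T)$.

Our reference for groups of Lie type is~\cite{gls}. Let $T$ be such a group over
$\FF_q$, where $q=u^f$ with $u$ prime, and put $e=\gcd(2,q-1)$. For
${}^2B_2(q)$ and ${}^2F_4(q)$ our convention is that $q=2^f$ with $f$ odd.
We count the Tits group as sporadic.

Suppose that $T$ is not a Suzuki or Ree group, and regard it as a subgroup of
the corresponding adjoint algebraic group. Call $h\in T$ a
\mathdef{coroot element} if it lies in the image of a coroot of some maximal
torus of the algebraic group. A long root subgroup and its opposite generate an
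image of $\SL_2(q)$ in $T$. So $T$ has coroot elements of orders $(q\pm1)/e$,
and also of orders $(u\pm1)/2$ if $u$ is odd.

If $T={}^2B_2(q)$ or ${}^2F_4(q)$, we use the same name for the elements of the
Cartan subgroup $C_{q-1}$ of the standard rank one subgroup ${}^2B_2(q)$.
In all cases, a power of a coroot element is a coroot element.

\begin{lemma} \label{coroot}
Let $h\in T$ be a coroot element of order greater than $4$. If $h^k$ is
conjugate to $h$ in $\Aut(T)$, then $k\equiv\pm u^i\pmod{o(h)}$ for some $i$.
\end{lemma}

\begin{proof}
First let $h=\alpha^\vee(s)$. An automorphism of $T$ extends to a bijective
endomorphism of the algebraic group. Up to conjugation, this endomorphism sends
$\alpha^\vee(s)$ to $\gamma^\vee(s^{u^i})$ for some $i$ and some root $\gamma$
of the same torus. Conjugate elements of a maximal torus are conjugate under the
Weyl group, so we may assume that $h^k=\gamma^\vee(s^{u^i})$. If
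$\gamma=\pm\alpha$, we are done. Otherwise, applying $\alpha$ and $\gamma$ to
this equation shows that the order of $s^k$ divides
$4-\langle\alpha,\gamma^\vee\rangle\langle\gamma,\alpha^\vee\rangle$.
This number lies between $1$ and $4$, a contradiction.

Now let $T={}^2B_2(q)$ or ${}^2F_4(q)$, with Cartan subgroup $H$. The group
$\Out(T)$ is generated by a field automorphism that squares each element of
$H$. By the Bruhat decomposition, the Weyl group controls $T$-conjugacy in $H$.
The Weyl group has order $2$ or is dihedral of order $16$, and its longest
element $w_0$ inverts $H$. Some reflection $\rho$ inverts $h$. If $w$ normalizes
$\gen h$, then $[w,\rho]$ centralizes $h$. Since $w_0$ is a power of every
nontrivial rotation, $[w,\rho]=1$. So $w\in\gen{\rho,w_0}$ and $h^w=h^{\pm1}$.
\end{proof}

Call $T$ \mathdef{tame} if $p$ divides neither the order of the normalizer of a
Sylow $2$-subgroup of $T$ nor the order of the Schur multiplier of~$T$.

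Recall that $p\ge11$. By Kondrat'ev~\cite{kondratev}, if $p$ divides the order
of that normalizer, then either $T$ is of Lie type in characteristic $2$, and
the normalizer is a Borel subgroup, or $T$ is $\PSL_n^\epsilon(q)$ or
$E_6^\epsilon(q)$ with $p\mid q-\epsilon$. If $p$ divides the order of the
multiplier, then $T=\PSL_n^\epsilon(q)$ with $p\mid q-\epsilon$. Here
$\epsilon=-1$ denotes the twisted group. So a simple group that is not tame is
one of the following.
\begin{enumerate}
\item[(a)] A group of Lie type, not a Suzuki or Ree group, with $p\mid q^2-1$.
\item[(b)] ${}^2B_2(q)$ or ${}^2F_4(q)$, with $p\mid q-1$.
\item[(c)] ${}^3D_4(q)$, with $q$ even and $p\mid q^2+q+1$.
\end{enumerate}

\begin{lemma} \label{tame}
Let $T$ be a nonabelian simple group and $\ell\le11$ a prime. Suppose that every
$\ell'$-element of $T$ is square-stable in $\Aut(T)$, and that every $y\in T$ of
order $p$ is conjugate to $y^a$ in $\Aut(T)$. Then $T$ is tame.
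\end{lemma}

\begin{proof}
Assume not. Modulo any divisor of $q-1$ or of $q+1$, the group $\gen{-1,u}$ has
order dividing $2f$. In cases (a) and (b), Lemma~\ref{coroot} applied to a
coroot element of order $p$ gives $m\mid2f$. Hence $f\ge5$.

Suppose that $f\le4$ in case (c). Then $q=8$ or $16$, and $q^4-q^2+1$ is
divisible by the prime $r=109$ or $673$, respectively. The normalizer in $T$ of
a subgroup of order $r$ induces a group of order $4$ on it, and
$\abs{\Out(T)}=3f$. As $\sigma(r)>12f$, an element of order $r$ is not
square-stable. Thus $f\ge5$ in all cases.

Let $c>4$ be a divisor of $q-1$ or $q+1$ that is prime to $\ell$ and is the order
of a coroot element. By Lemma~\ref{coroot}, the squares modulo $c$ lie in
$\gen{-1,u}$. So
\begin{equation} \label{divides}
\sigma(c)\mid2f.
\end{equation}

Suppose first that we are in case (b) and that $\ell\mid q-1$. Since $f$ is odd,
$\ell=7$ and $3\mid f$. Let $c$ be the $7'$-part of $q-1$. It is prime to $30$,
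and $(q-1)/c\le7f/3$. By \eqref{sigma} and \eqref{divides},
$2^f-1\le28f^3/3$. This forces $f=9$ and $c=73$. But $\sigma(73)=36$.

Otherwise we can take $c$ to be one of the coprime numbers $(q\pm1)/e$, and we
take $c=31$ if $q=32$. By \eqref{sigma} and \eqref{divides}, $q-1\le240f^2$ if
$q$ is odd and $q-1\le15f^2$ if $q$ is even. This leaves the following values.
\[
\begin{array}{c|c|c@{\qquad\qquad}c|c|c}
q & c & \sigma(c) & q & c & \sigma(c)\\ \hline
2^5 & 31 & 15 & 3^5 & 121,\ 122 & 55,\ 30\\
2^6 & 63,\ 65 & 9,\ 12 & 3^6 & 364,\ 365 & 18,\ 72\\
2^7 & 127,\ 129 & 63,\ 21 & 3^7 & 1093,\ 1094 & 546,\ 273\\
2^8 & 255,\ 257 & 16,\ 128 & 3^8 & 3280,\ 3281 & 80,\ 768\\
2^9 & 511,\ 513 & 108,\ 81 & 5^5 & 1562,\ 1563 & 175,\ 260\\
2^{10} & 1023,\ 1025 & 75,\ 200 & & &
\end{array}
\]
Only $c=65$ and $c=255$ satisfy \eqref{divides}, and for these $\sigma(c)=2f$.
Then $\gen{-1,2}$ is the group of squares modulo $c$. This is impossible, since
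$2$ is not a square modulo~$5$.
\end{proof}

In particular, the nonabelian composition factors of a group in $\CL$ are tame.

\begin{lemma} \label{centralizer}
Let $1\ne G\in\CL$ with $O_p(G)=1$, and let $V$ be a faithful $\FF_pG$-module.
Then there are a prime $\ell\le11$ different from $p$, and $x\in G$ with
$x^\ell=1$, such that $O_{p'}(C_G(x))$ acts nontrivially on $C_V(x)$.
\end{lemma}

\begin{proof}
If $O_{p'}(G)\ne1$, take $x=1$ and $\ell=2$. Otherwise, let $T$ be a simple
factor of a minimal normal subgroup of $G$. Then $T$ is nonabelian and $p$
divides $\abs T$. For $x\in T$ the group $D_x=O_{p'}(C_T(x))$ is subnormal in
$C_G(x)$, so it lies in $O_{p'}(C_G(x))$.

It is enough to find $\ell$ and a nonempty set $\XL$ of elements of order $\ell$
in $T$ with the following property.
\begin{quotation}
\noindent $(*)$ For each $x\in\XL$, the group $D_x$ has a subgroup
$E\cong C_\ell\times C_\ell$ whose nonidentity elements lie in $\XL$.
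\end{quotation}
Indeed, choose $x\in\XL$ with $\dim C_V(x)$ maximal. If $E$ centralized
$C_V(x)$, we would have $C_V(y)=C_V(x)$ for all $1\ne y\in E$. These subspaces
span $V$, since $E$ is a noncyclic abelian $p'$-group. So $x$ would act
trivially, which it does not.

If $T$ is alternating, take $\ell=2$ and let $\XL$ be the set of double
transpositions. The Klein four group on the support of $x$ is normal in
$C_T(x)$, so $(*)$ holds. In the remaining cases $\XL$ will be the set of all
elements of order $\ell$. Note that if an $\ell$-group contains
$C_\ell\times C_\ell$, then so does the centralizer of each of its elements of
order $\ell$.

Let $T$ be of Lie type in characteristic $u$. Suppose that $u\ge13$. By
Lemma~\ref{coroot}, every square of a unit is $\pm1$ modulo each of the
consecutive integers $(u\pm1)/2$. The integers greater than $5$ with this
property are $6$, $8$, $10$, $12$ and $24$, a contradiction. If $u=p=11$, then
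$G$ is cut, whereas a coroot element $h$ of order $5$ is not conjugate to
$h^{\pm2}$. So $u\le11$ and $u\ne p$, and we take $\ell=u$. Since $p$ divides
$\abs T$, the group $T$ is not $\PSL_2(u)$, $B_2(2)'$, $G_2(2)'$ or
${}^2G_2(3)'$. Hence the unipotent radical of every proper parabolic subgroup
contains $C_\ell\times C_\ell$. By the Borel--Tits theorem
\cite[Theorem 3.1.3]{gls}, each $x\in\XL$ lies in the unipotent radical $R$ of a
parabolic subgroup containing $C_T(x)$. Then $C_R(x)\le D_x$, and $(*)$ follows.

Let $T$ be sporadic. Take $\ell=2$ for $J_1$ and $J_4$. Take $\ell=5$ for $Ly$,
$Th$, $Fi_{23}$, $Fi_{24}'$ and $Co_1$. Take $\ell=7$ for the Baby Monster and
the Monster, except that $\ell=11$ for the Monster when $p=17$. Take $\ell=3$
for the others. By~\cite{atlas}, $T$ contains $C_\ell\times C_\ell$, and if
$T\ne J_4$ it has no element of order $\ell p$. In that case $D_x=C_T(x)$. If
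$T=J_4$, then $O_2(C_T(x))$ is extraspecial of order $2^{13}$ or elementary
abelian of order $2^{11}$. So $(*)$ holds.
\end{proof}

\section{Split extensions} \label{split}

In a split extension one can control an element and a linear form fixed by it
at the same time. This is the source of condition (P).

\begin{lemma} \label{duality}
Let $W$ be a finite $\FF_pH$-module, let $y\in H$, and let $k$ be prime to
$p\cdot o(y)$. Suppose that each element of the coset $Wy$ is conjugate in
$W\rtimes H$ to its $k$-th power. If $\lambda\in W^*=\Hom(W,\FF_p)$ is fixed by
$y$, then there is $g\in H$ with $g\lambda=k\lambda$ and $y^g=y^k$.
\end{lemma}

\begin{proof}
Let $\OL=\{(h\lambda,hyh^{-1}):h\in H\}$, and let $\psi$ be a nontrivial
character of the additive group $\FF_p$. For $w\in W$ and $z\in H$, put
\[
F(wz)=\sum_{\mu\,:\,(\mu,z)\in\OL}\psi(\mu(w)).
\]
As $z$ fixes each $\mu$ in the sum, $F$ is a class function on $W\rtimes H$. We
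have $(wy)^k=(w+yw+\dots+y^{k-1}w)y^k$, and a linear form fixed by $y^k$ is
fixed by $y$. So the equation $F(wy)=F((wy)^k)$ reads
\[
\sum_{(\mu,y)\in\OL}\psi(\mu(w))=\sum_{(\mu,y^k)\in\OL}\psi(k\mu(w)).
\]
It holds for all $w\in W$. The characters of $W$ are linearly independent, so
$(k^{-1}\lambda,y^k)=(h\lambda,hyh^{-1})$ for some $h\in H$. Take $g=h^{-1}$.
\end{proof}

\begin{theorem} \label{start}
Suppose that some group in $\CL$ has a composition factor of order $p$. Then
there is an admissible pair in which every nonabelian composition factor of the
stabilizer of every nonzero vector is tame.
\end{theorem}

\begin{proof}
Let $\Gamma$ be such a group of least order, and $V$ a minimal normal subgroup.
Then $V$ is a $p$-group, and $G=\Gamma/V$ has no composition factor of
order~$p$. We have $G\ne1$ because $C_p\notin\CL$.

We claim that $G$ is faithful on $V$. Let $C=C_\Gamma(V)$. Each composition
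factor $T$ of $C/V$ is tame or cyclic of order prime to $p$, so
$H^1(T,\FF_p)=H^2(T,\FF_p)=0$. By the inflation-restriction sequences the same is
true of $C/V$. Hence $C=V\times O^p(C)$. The minimality of $\Gamma$ gives
$O^p(C)=1$, as claimed.

Choose $\ell$ and $x$ as in Lemma~\ref{centralizer}, and lift $x$ to an element
$\hat x\in\Gamma$ of the same order. Put
\[
\Gamma_1=\{g\in\Gamma:\hat x^g=\hat x^{\pm1}\},\qquad
H=\{g\in G:x^g=x^{\pm1}\}.
\]
By the Frattini argument, $\Gamma_1/C_V(x)\cong H$. The group
$D=O_{p'}(C_G(x))$ is normal in $H$ and contains $x$. So
\[
C_V(x)=C_V(D)\oplus W,\qquad\text{where } W=[C_V(x),D]\ne0.
\]
By Lemmas~\ref{eigen} and~\ref{fixed}, the $H$-modules $C_V(x)$ and $C_V(D)$
satisfy (R). Hence so do $W$ and $W^*$. Since the normal $p'$-subgroup $D$ has no
nonzero fixed point on $W$, we have $H^2(H,W)=0$. Therefore
\[
X=\Gamma_1/C_V(D)\cong W\rtimes H.
\]

Let $z$ be an $\ell'$-element of $C_\Gamma(\hat x)$, and let $k$ be prime to
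$o(z)$. Then $\hat xz^k$ is a power of $\hat xz$, with exponent congruent to $1$
modulo $\ell$. An element that conjugates $\hat xz^k$ to $(\hat xz)^{\pm1}$ lies
in $\Gamma_1$ and conjugates $z^k$ to $z^{\pm1}$, with the same sign. So $z$ is
square-stable in $\Gamma_1$, and if $\Gamma$ is cut then $z^k$ is conjugate to
$z$ or $z^{-1}$ in $\Gamma_1$. Now $O^2(\Gamma_1)\le C_\Gamma(\hat x)$. Arguing
for $p$-elements as in Section~\ref{squares}, and passing to $X$, we obtain:
\begin{enumerate}
\item every $\ell'$-element of $O^2(X)$ is square-stable in $X$;
\item every $p$-element $z\in X$ is conjugate to $z^k$ if $k\equiv a\pmod p$.
\end{enumerate}

We show that $(H,W^*)$ is the required pair. Let $0\ne\lambda\in W^*$, let $y$
be a $p$-element of $H_\lambda$, and let $k\equiv a\pmod p$. By (2) and
Lemma~\ref{duality}, there is $g\in H(\lambda)$ with $y^g=y^k$. This gives (E)
and (P).

Similarly, by (1) and Lemma~\ref{duality}, every $\ell'$-element of
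$O^2(H_\lambda)$ is square-stable in the stabilizer $L$ of the line
$\FF_p\lambda$. A nonabelian composition factor $T$ of $H_\lambda$ is a simple
factor of a chief factor of $L$ lying in $O^2(H_\lambda)$. Its $\ell'$-elements
and $p$-elements lift to elements of the same kind in $O^2(H_\lambda)$. So $T$
is tame by Lemma~\ref{tame}.
\end{proof}

\section{Sylow normalizers} \label{sylow}

\begin{lemma} \label{descent}
Let $(G,V)$ be admissible, and let $r\ne p$ be a prime. Assume that the groups
$G_v$, for $v\ne0$, are all solvable, or that $r=2$ and their nonabelian
composition factors are all tame. Let $Q$ be maximal among the $r$-subgroups of
$G$ with $C_V(Q)\ne0$. Put $H=N_G(Q)$ and $U=C_V(Q)$. Then
\begin{enumerate}
\item $Q$ is a Sylow $r$-subgroup of $G_v$ for all $0\ne v\in U$, and
\item $(H,U)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the maximality of $Q$, and (R) follows from Lemma~\ref{fixed}. Let
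$0\ne v\in U$ and $S=G_v$. By the Frattini argument, the coset $G(v)$ of $S$
meets $H$. This proves (E).

We have $H_v=N_S(Q)$. Take a chief series of $G_v^+$ through $S$, and intersect
its terms below $S$ with $H$. A chief factor $M=K/L$ is replaced by its subgroup
$M_0=N_K(Q)L/L$. By the Jordan--H\"older theorem, every chief factor of $H_v^+$
in $H_v$ is $H_v^+$-isomorphic to a section of some $M_0$. So it suffices to
verify the conclusion of (P) for the groups $M_0$ of order divisible by $p$.

If $M$ is nonabelian, then $r=2$, and $M_0$ normalizes the Sylow $2$-subgroup
$(Q\cap K)L/L$ of $M$. By tameness, $M_0$ is a $p'$-group. So we may assume that
$M$ is a $p$-group. Then $[M_0,Q]\le(Q\cap K)L/L=1$.

Let $y\in M_0$, and choose $g\in G(v)$ with $y^g=y^a$. Then $g$ normalizes
$C_S(y)$, so $Q$ and $Q^g$ are Sylow $r$-subgroups of $C_S(y)$. Choose
$c\in C_S(y)$ with $Q^{gc}=Q$. Now $gc\in H(v)$ and $y^{gc}=y^a$.
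\end{proof}

\begin{corollary} \label{reduced}
Suppose that some group in $\CL$ has a composition factor of order $p$. Then
there is an admissible pair $(G,V)$, with $G\le\GL(V)$, in which $G_v$ is a
$p$-group for every $v\ne0$.
\end{corollary}

\begin{proof}
A pair remains admissible when we factor out the kernel of the action. Apply
Lemma~\ref{descent} with $r=2$ to the pair of Theorem~\ref{start}, and factor
out the kernel. The stabilizers of nonzero vectors now have odd order, so they
are solvable~\cite{ft}.

Among the faithful admissible pairs in which these stabilizers are solvable,
choose $(G,V)$ with $\dim V$ least. Suppose that a prime $r\ne p$ divides
$\abs{G_v}$ for some $v\ne0$. Then $Q\ne1$ in Lemma~\ref{descent}, and
$(H/C_H(U),U)$ is a pair of the same kind of smaller dimension.
\end{proof}

\section{Semiregular groups} \label{semiregular}

In this section and the next, $(G,V)$ is a pair as in Corollary~\ref{reduced},
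and $n=\dim V$. No nontrivial $p'$-element of $G$ has the eigenvalue $1$. So the
eigenvalues of a $p'$-element of order $c$ all have order $c$, and the Sylow
subgroups of $G$ for primes other than $p$ are cyclic or generalized quaternion.
Linear groups of this kind were studied by Guralnick and Wiegand~\cite{gw} and
by Fleischmann, Lempken and Tiep~\cite{flt}. With (P) available we can argue
directly.

\begin{theorem} \label{coprime}
The order of $G$ is prime to $p$.
\end{theorem}

\begin{proof}
We first restate (P). Let $v\ne0$ and $s\in G(v)$. The $p$-group $G_v$
centralizes the chief factors of $G_v^+$ that it contains, and $G(v)=sG_v$. So
$s$ acts on these factors by $y\mapsto y^a$. It therefore acts in this way on
every $\gen s$-composition factor of every $s$-invariant subgroup of $G_v$.

Assume that $G$ has a Sylow $p$-subgroup $P\ne1$. Choose $0\ne v_0\in C_V(P)$,
so that $G_{v_0}=P$. Choose $t\in G(v_0)$. Replacing $t$ by its $p'$-part, we
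may assume that it has order $m$. It normalizes $P$. For $i$ modulo $m$, let
$V_i$ be the $a^i$-eigenspace of $t$, and let $d_i=\dim V_i$. Then
$V=\bigoplus V_i$, and $V_i=0$ unless $i$ is a unit.

Let $J$ be the augmentation ideal of $\FF_pP$, and let $L$ be a $t$-invariant
complement to $J^2$ in $J$. Then $L$ generates $J$ as an algebra. Since
$L\cong P/\Phi(P)$, we have $t^{-1}\xi t=a\xi$ for $\xi\in L$. Hence
\begin{equation} \label{lower}
LV_i\subseteq V_{i-1}.
\end{equation}
If $m$ is even, then $i$ and $i-1$ are never both units, so $LV=0$ and $P=1$.
Thus $m$ is odd.

We claim that
\begin{equation} \label{free}
P_v=1\qquad\text{if $0\ne v\in V_i$ and $i\ne1$.}
\end{equation}
Let $ij\equiv1\pmod m$. Then $t^j$ lies in $G(v)$ and normalizes $P_v$. On a
$\gen t$-composition factor of $P_v$ it acts by $y\mapsto y^a$, because
$P_v\le G_v$, and by $y\mapsto y^{a^j}$, because $P_v\le P$. As $a^j\ne a$, the
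claim follows.

By \eqref{lower} and \eqref{free}, $C_V(P)=V_1$, and the set $I=\{i:V_i\ne0\}$
has the form $\{1,2,\dots,b\}$ with $b<m$. By Lemma~\ref{eigen}(1),
$d_{4i}=d_i$. So $b\ge4$, and multiplication by $4$ permutes $I$. Summing over
$I$ gives $3b(b+1)/2\equiv0\pmod m$. Since $3$ and $b$ lie in $I$, they are
units. Hence $b=m-1$, and $m$ is prime. In particular, $t$ has at least four
distinct eigenvalues, and every subgroup of order $m$ is conjugate to $\gen t$.

Next we show that $P$ is normal in $G$. Write bars for images in $G/O_p(G)$, and
suppose that $\bar P\ne1$. We have $P=[P,t]\le[G,G]$. The automorphism group of
a cyclic group is abelian, and that of a generalized quaternion group is a
$\{2,3\}$-group. So $\bar P$ centralizes the Fitting subgroup of $\bar G$, which
is a $p'$-group. It follows that $\bar P$ acts faithfully on the product $E$ of
the components of $\bar G$.

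The Sylow $2$-subgroups of $E$ are generalized quaternion. By the theorems of
Brauer--Suzuki~\cite{bs} and Gorenstein--Walter~\cite{gorwal}, $E/Z(E)$ is
$\Alt_7$ or $\PSL_2(q)$ with $q$ odd. As the Sylow $3$-subgroups are cyclic,
$E\cong\SL_2(q)$. Since $\Out(E)$ is abelian, $\bar P$ induces inner
automorphisms, and so $p$ divides $\abs E$. Suppose that $p\nmid q$. Then $q$ is
prime, again because Sylow subgroups are cyclic. Now $t$ induces an automorphism
of order $m$ on a Sylow $p$-subgroup of $E$, whereas its normalizer in
$\PGL_2(q)$ induces only a group of order $2$.

So $q$ is a power of $p$, and $E$ contains $\SL_2(p)$. This subgroup acts on the
composition factors of $V$. Its natural module is its only irreducible module in
characteristic $p$ on which an element of order $3$ has no eigenvalue $1$, since
every other one has a weight $0$ or $3$. Hence an element of order $m$ in
$\SL_2(p)$ has only two eigenvalues on these factors. This contradicts what we
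know about $t$. Thus $P$ is normal.

Write $G=P\rtimes G_0$ with $t\in G_0$. The $p'$-group $G_0$ is faithful on
$C_V(P)=V_1$, where $t$ is a scalar. So $t$ is central in $G_0$, and $G$ has at
most $\abs P$ subgroups of order $m$. For $0\ne v\in V_2$ we have
$Pv\subseteq v+V_1$ by \eqref{lower}, so $\abs P\le p^{d_1}$ by \eqref{free}.
Let $d=\max d_i$. By (E), every nonzero vector is an eigenvector of a subgroup
of order $m$. Therefore
\[
p^n\le p^{d_1}(m-1)p^d<p^{d_1+d+1}.
\]
But at least four of the $d_i$ are nonzero, and $d=d_i$ for some $i\ne1$ because
$d_4=d_1$. So $n\ge d_1+d+2$, a contradiction.
\end{proof}

\section{Frobenius complements} \label{frobenius}

By Theorem~\ref{coprime}, $G$ acts freely on the nonzero vectors of $V$. So $G$
is a Frobenius complement. We recall two classical facts
(see~\cite[Section 18]{passman}). A subgroup of $G$ whose order is a product of
two primes is cyclic. If $G$ is not solvable, then by a theorem of Zassenhaus it
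has a subgroup $\SL_2(5)\times Z$ of index at most $2$, where $Z$ is solvable of
order prime to $30$.

Let $\nu(c)$ be the number of cyclic subgroups of order $c$ in $G$.

\begin{lemma} \label{many}
Let $c$ divide $m$. Suppose that every eigenspace of every element of order $c$
has dimension at most $n/2$. Then $2\nu(c)>p^{n/2}$.
\end{lemma}

\begin{proof}
By convexity, $p^d-1\le(2d/n)(p^{n/2}-1)$ for $0\le d\le n/2$. So a cyclic
subgroup of order $c$ has at most $2(p^{n/2}-1)$ nonzero eigenvectors. By (E),
each of the $p^n-1$ nonzero vectors is an eigenvector of such a subgroup.
\end{proof}

Let $H\le G$ be solvable. Its Fitting subgroup has the form $F=F_2\times K$,
where $F_2$ is a cyclic or generalized quaternion $2$-group and $K$ is cyclic of
odd order.

\begin{lemma} \label{few}
Let $r$ be a prime. If $r=2$, assume that $H$ has an element of order $16$ or
that $3\nmid\abs H$. Then the Sylow $r$-subgroups of $H$ are conjugate under
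$F$. Their number is at most
\begin{enumerate}
\item $\abs K\le4n^2$ if $r=2$,
\item $4n^2$ if $r=3$, and
\item $n^2$ if $r\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H/F$ embeds in $\Out(F_2)\times\Aut(K)$. The second factor is
abelian. The first is a $2$-group, unless $F_2$ is the quaternion group $Q_8$,
when it is $\Sym_3$. Also, $Q_8$ is not normal in a generalized quaternion group
with an element of order $16$. So in every case $H/F$ has a normal Sylow
$r$-subgroup. Let $R$ be a Sylow $r$-subgroup of $H$. Then $FR$ is normal in
$H$, which gives the first assertion, and the number of conjugates of $R$ is the
index in $O_{r'}(F)$ of the centralizer of $R$.

By Lemma~\ref{eigen}(1), $\sigma(\abs K)\le n$. By \eqref{sigma},
$\abs K\le4n^2$, and the part of $\abs K$ prime to $15$ is at most $n^2$. This
proves (1). If $r$ is odd, then $R$ centralizes the Sylow $3$- and $5$-subgroups
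of $O_{r'}(K)$. Moreover $C_{F_2}(R)$ has index at most $4$ in $F_2$, and index
$1$ if $r\ge5$. This proves (2) and (3).
\end{proof}

\begin{lemma} \label{not13}
We have $p=13$.
\end{lemma}

\begin{proof}
Assume not. Then $m$ does not divide $24$, since $25$ and $49$ are not prime. So
$m$ has a divisor $c$ that is $16$, $9$, or a prime $r\ge5$. As $\sigma(c)\ge2$,
Lemma~\ref{eigen}(1) shows that $n\ge2$ and that Lemma~\ref{many} applies. A
Sylow subgroup of $G$ has at most one cyclic subgroup of order $c$.

Suppose that $G$ is solvable. If $c\ge5$ is prime, Lemmas~\ref{many}
and~\ref{few} give $2n^2>11^{n/2}$, which is false. If $c=9$ or $16$, they give
\begin{equation} \label{eight}
8n^2>p^{n/2}.
\end{equation}
If $c=9$, then $p\ge19$ and $n\ge\sigma(9)=3$. If $c=16$ and $p=17$, then
$n\ge4$ by Lemma~\ref{eigen}(2). If $c=16$ and $p\ne17$, then
$p\equiv1\pmod{32}$, so $p\ge97$. In each case \eqref{eight} fails.

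Suppose that $G$ is not solvable. Then it has no element of order $9$ or $16$,
so $c$ is prime. If $c\ge7$, all elements of order $c$ lie in $Z$, and we obtain
the same contradiction from Lemma~\ref{few} with $H=Z$. If $c=5$, then
$\nu(c)=6$, so $p=11$ and $n=2$ by Lemma~\ref{many}. An element of order $5$ in
$\SL_2(5)$ is conjugate to its inverse, so the Brauer character has the value
$(-1\pm\sqrt5)/2$ on it. For $p=11$ this number is not in $\RL$.
\end{proof}

\begin{lemma} \label{thirteen}
We have $p\ne13$.
\end{lemma}

\begin{proof}
Assume that $p=13$, so that $m=12$. We claim that $\nu(3)=1$. Let $y\in G$ have
order $3$. If $G$ is not solvable, then $\nu(3)=10$ and $y$ lies in a subgroup
$\SL_2(3)$ of $\SL_2(5)$. If $G$ is solvable, take $H=G$ above. Then $y$
centralizes each subgroup of prime order in $K$, and hence $K$ itself. If $y$
also centralizes $F_2$, then $y\in K$ and $\nu(3)=1$. Otherwise
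$F_2\gen y\cong\SL_2(3)$, and $\nu(3)=4$ by the first assertion of
Lemma~\ref{few}.

So if the claim fails, every element of order $3$ lies in a subgroup
$\SL_2(3)$. This group has only one irreducible representation in which it acts
freely on nonzero vectors. That representation has degree $2$, and an element of
order $3$ has distinct eigenvalues in it. By Lemma~\ref{many},
$2\nu(3)>13^{n/2}$. Hence $n=2$ and $\nu(3)=10$. But $5$ does not divide
$\abs{\GL_2(13)}$. This proves the claim.

By (E), every nonzero vector is an eigenvector of the unique subgroup $\gen z$
of order $3$. So $z$ is a scalar. If $y$ has order $4$, the eigenvalues of $yz$
lie in $\{\zeta,\zeta^7\}$ for some $\zeta$ of order $12$. By
Lemma~\ref{eigen}(2) they have equal multiplicities. So $n$ is even, the
eigenspaces of $y$ have dimension $n/2$, and Lemma~\ref{many} gives
\begin{equation} \label{four}
2\nu(4)>13^{n/2}.
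\end{equation}

A Sylow $3$-subgroup of $G$ is cyclic and meets the center nontrivially. By
Burnside's transfer theorem, $G$ has a normal $3$-complement $H$, which is
solvable. Let $K$ be as in Lemma~\ref{few}. Then $K\times\gen z$ is cyclic, so
$\varphi(\abs K)\le n$ by Lemma~\ref{eigen}(2). A generalized quaternion group of
order $2^j$ has $2^{j-2}+1$ cyclic subgroups of order $4$. It has an element of
order $2^{j-1}$, so if it lies in $G$ then $2^{j-2}\le2n$ by the same lemma. By
Lemma~\ref{few}(1),
\[
\nu(4)\le(2n+1)\abs K.
\]
Since $\abs K$ is prime to $6$, we have $\abs K=1$ if $n=2$, $\abs K\le5$ if
$n=4$, and $\abs K\le n^2$ always. So $2\nu(4)$ is at most $10$ if $n=2$, at most
$90$ if $n=4$, and at most $2(2n+1)n^2<13^{n/2}$ if $n\ge6$. This contradicts
\eqref{four}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
By Lemmas~\ref{not13} and~\ref{thirteen}, the pair in Corollary~\ref{reduced}
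cannot exist. So no multiquadratic group has a composition factor of prime order
$p\ge19$, and no cut group has one of order $11$, $13$ or $17$. Since cut groups
are multiquadratic, both theorems follow.
\end{proof}

\section{Open questions} \label{questions}

The groups $C_{11}^2\rtimes\SL_2(5)$ and $C_{13}\rtimes C_6$ are both quadratic
rational and semi-rational, as are all cut groups. The group
$C_{17}\rtimes C_8$ is neither. So Theorem~\ref{main2} leaves exactly one prime
undecided for each of these two classes.

\begin{question}
Can a quadratic rational group have a composition factor of order $17$?
\end{question}

By~\cite{tent}, such a group is not solvable.

\begin{question}
Can a semi-rational group have a composition factor of order $17$?
\end{question}

This was left open in~\cite{cd} even for solvable groups. Finally, we recall a
question of B\"achle (see~\cite[Section 3]{bcjm}), which our results do not
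answer.

\begin{question}
Is there an absolute bound for the degree of the field generated by the
character values of a cut group?
\end{question}

\end{document}
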